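\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\gain}{gain}

\title{Weighted linear matroid parity:\\ A $(1-\eps)$-approximation in input-sparsity time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted linear matroid parity, the columns of an $n\times 2m$ matrix are grouped into $m$ weighted pairs, and we seek a heaviest collection of pairs whose columns are linearly independent. Two special cases, weighted graph matching and weighted linear matroid intersection, have fast approximation schemes. For the general problem, the known options are the exact $O(m^3n)$-time algorithm of Iwata--Kobayashi and weight rounding followed by the algorithm of Cheung--Lau--Leung, which takes $\tO(mn^{\omega+1}/\eps)$ time.

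We give a randomized $(1-\eps)$-approximation algorithm that runs in $\tO((N+r^\omega)/\eps^3)$ time, over any field and for arbitrary nonnegative weights. Here $N$ is the number of nonzero entries, and $r\le n/2$ is the largest number of pairs in a solution. For constant $\eps$, this matches, up to logarithmic factors, the Cheung--Kwok--Lau bound for finding a column basis. The main ingredient is an optimality certificate for the weighted problem that is determined by at most $3n/2$ pairs and is checked using two vectors of truncated power series.
\end{abstract}

\section{Introduction}

A \emph{line} over a field $\F$ is a pair $e=(b_e,c_e)$ of vectors in $\F^n$. A set $M$ of lines is a \emph{matching} if its $2|M|$ vectors are linearly independent. The \emph{weighted linear matroid parity problem} asks for a matching of maximum weight in a given set $E$ of $m$ lines with weights $w_e\ge0$. We write $N$ for the total number of nonzero coordinates of the input vectors, and $r$ for the maximum number of lines in a matching.

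Lines that are pairs of unit vectors give weighted graph matching. Lines of the form $((b,0),(0,c))$ give weighted linear matroid intersection.

Lov\'asz~\cite{Lov80} solved the unweighted problem in polynomial time. Gabow--Stallmann~\cite{GS86} reached $O(mn^\omega)$ time, which Hamada--Iwata~\cite{HI26} recently reduced to $O(mn^2)$. With randomization, Cheung--Lau--Leung~\cite{CLL14} obtained $O(mn^{\omega-1})$, and Cheung--Kwok--Lau~\cite{CKL13} refined this to $O(mn+mr^{\omega-1})$.

Weights have proved much harder to handle. Camerini--Galbiati--Maffioli~\cite{CGM92} gave a randomized pseudopolynomial algorithm. The faster one in~\cite{CLL14} takes $\tO(Wmn^\omega)$ time for integer weights at most $W$, so rounding yields a $(1-\eps)$-approximation in $\tO(mn^{\omega+1}/\eps)$ time. An exact polynomial algorithm came more than three decades after Lov\'asz's work: that of Iwata--Kobayashi~\cite{IK22} uses $O(m^3n)$ arithmetic operations. Pap~\cite{Pap13} independently announced another.

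In both special cases, approximation is about as cheap as finding a single basis. For weighted graph matching, Duan--Pettie~\cite{DP14} achieve linear time for every fixed $\eps$. For weighted linear matroid intersection, Terao~\cite{Ter26a} achieves $\tO(N+r^\omega)$ time for every fixed $\eps$. The latter is also the bound of~\cite{CKL13} for finding a column basis of a matrix of rank $r$. This leads to the following question.

\begin{center}
\fbox{\parbox{0.86\linewidth}{\centering Does weighted linear matroid parity have a $(1-\eps)$-approximation algorithm that runs in $\tO(N+r^\omega)$ time for fixed $\eps$?}}
\end{center}

We show that it does, with polynomial dependence on $1/\eps$.

\begin{theorem}\label{thm:main}
For any field, any nonnegative weights, and any $\eps\in(0,1)$, a matching of weight at least $1-\eps$ times the optimum can be found with high probability in $\tO((N+r^\omega)/\eps^3)$ time.
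\end{theorem}

For example, if there are $m=n^2$ lines with $O(1)$ nonzero entries each and $\eps$ is constant, the bound drops from $\tO(n^{\omega+3})$ to $\tO(n^\omega)$. The algorithm is Monte Carlo. We do not obtain an exact algorithm with this running time.

Theorem~\ref{thm:main} follows by a reduction to small integer weights.

\begin{theorem}\label{thm:int}
If all weights lie in $\{1,\dots,W\}$, a $(1-\eps)$-approximate matching can be found with high probability in $\tO\bigl(W(N+n^\omega)/\eps+n^\omega/\eps^2\bigr)$ time.
\end{theorem}

The algorithm for Theorem~\ref{thm:int} uses the sampling and reweighting framework of Assadi~\cite{Ass25}. That framework needs a small family of optimality certificates, and our main contribution is such a family for the weighted problem. Let $\opt(S)$ be the maximum weight of a matching contained in $S$.

\begin{theorem}\label{thm:cover}
Let $n$ be even and the weights be positive integers. Every $S\subseteq E$ can be assigned a set $\cov(S)$, with $S\subseteq\cov(S)\subseteq E$, so that:
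\begin{enumerate}[(i)]
\item $\opt(\cov(S))=\opt(S)$;
\item there is $S_0\subseteq S$ with $|S_0|\le 3n/2$, $\opt(S_0)=\opt(S)$, and $\cov(S_0)=\cov(S)$.
\end{enumerate}
In particular, $\cov$ takes at most $(m+1)^{3n/2}$ distinct values.
\end{theorem}

The bound in (ii) does not depend on the field or on the size of the weights. It also gives a streaming algorithm. Here we count the memory retained between stream items, and do not charge for the computation on an item.

\begin{theorem}\label{thm:stream}
For arbitrary nonnegative weights, a $(1-\eps)$-approximate matching can be found with high probability in $O(\log(2m)/\eps)$ passes over the lines, retaining $\tO(n/\eps)$ weighted lines and counters.
\end{theorem}

\subsection{Additional related work}

Reweighting the violators of a sampled problem goes back to Clarkson~\cite{Cla95}. Assadi~\cite{Ass25} used it for graph matching, and Quanrud~\cite{Qua24} for matroid intersection. Terao~\cite{Ter26b} applied it to unweighted graphic matroid parity and obtained $\tO((m+n^2)/\eps)$ time, as well as a streaming algorithm. That paper counts the covers in Lov\'asz's min--max theorem produced by the Gabow--Stallmann algorithm, and tests all lines against a cover through random linear fingerprints. We also count covers and test them by fingerprints, but both objects have to be constructed differently for weights.

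The Pfaffian formulation is due to Lov\'asz~\cite{Lov79}. For graphs, Cheriyan~\cite{Che97} reads the Gallai--Edmonds decomposition off the Tutte matrix, and Cygan--Gabow--Sankowski~\cite{CGS15} obtain weighted duals from its polynomial version. Our covers use the points where the lines meet a hyperplane, as does Lov\'asz's construction of the Dilworth truncation~\cite{Lov77}. Our hyperplane, however, depends on the instance.

Reductions that restrict weights to a narrow range are known for graph matching~\cite{GP13,BCD25}, and Dudeja--Grilnberger~\cite{DG26} reduce weighted matroid intersection to the unweighted case. Overlapping weight windows appear in~\cite{BCD25}. Where the graph arguments use alternating paths, we use Pfaffian exchange inequalities of the kind studied by Dress--Wenzel~\cite{DW91}.

\section{Preliminaries}

\subparagraph*{Model.}
Running time counts field operations, arithmetic on weights, and word operations. The exponent $\omega\ge2$ is such that matrix multiplication and Gaussian elimination take $\tO(n^\omega)$ time. The notation $\tO$ hides factors polylogarithmic in $N,n,W$, and $1/\eps$.

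Every randomized step fails with probability at most $\eta$, an inverse polynomial in these parameters of any desired constant degree. Union bounds over all steps are implicit. Random field elements are uniform in a set $\Omega\subseteq\F$ of sufficiently large polynomial size. If $\F$ is too small, we pass to an extension of logarithmic degree, which preserves independence and costs a polylogarithmic factor.

\subparagraph*{Matchings.}
We discard zero rows, lines of weight zero, and lines whose two vectors are dependent, and assume that a line remains. We append a zero coordinate if needed, so that $n$ is even.

For a list $V$ of vectors, $\opt(S;V)$ is the maximum weight of a set $M\subseteq S$ such that $V$ and the vectors of $M$ are jointly independent. It is $-\infty$ if $V$ is dependent. Within a list of vectors, a set of lines stands for its vectors. Removing vectors from $V$ cannot decrease $\opt(S;V)$.

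\subparagraph*{Power series.}
For a Laurent series $h$ in $s$ over a field $\K$, let $\ord h$ be its lowest exponent, with $\ord0=\infty$. Let $\cO=\K[[s]]$. For a matrix $G$ of Laurent series with $n$ rows and rank $n$, let $\mu(G)$ be the least order of an $n\times n$ minor. By Cramer's rule, the columns of a minimizing minor generate the same $\cO$-module as all columns of $G$. Together with multilinearity of the determinant, this gives
\begin{equation}\label{eq:member}
g\text{ lies in the $\cO$-module generated by the columns of }G
\iff \mu([G\mid g])=\mu(G).
\end{equation}

\subparagraph*{The Pfaffian.}
Suppose the weights are integers. For a line $e$, let $A_e=b_ec_e^\top-c_eb_e^\top$. The \emph{free lines} are the $\binom n2$ pairs of distinct unit vectors, each of weight zero. Let $S^\circ$ be the disjoint union of $S$ and the free lines. With one indeterminate $x_f$ per line, put
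\[
Y_S=\sum_{f\in S^\circ}x_fs^{-w_f}A_f .
\]
For a list $V$ of $2k$ vectors, whose entries may be further indeterminates, put
\[
D_S(V)=\sum_{M\subseteq S^\circ,\ |M|=n/2-k}\det[V,M]\prod_{f\in M}x_fs^{-w_f},
\qquad D_S=D_S(\emptyset).
\]

\begin{lemma}\label{lem:pf}
The following hold.
\begin{enumerate}[(i)]
\item $D_S=\Pf Y_S\neq0$, and $\ord D_S(V)=-\opt(S;V)$.
\item $D_S(V)=\pm D_S\cdot\Pf(V^\top Y_S^{-1}V)$.
\item $\partial D_S/\partial x_e=D_S\cdot s^{-w_e}c_e^\top Y_S^{-1}b_e$ for $e\in S$.
\end{enumerate}
\end{lemma}

\subparagraph*{Two algorithmic tools.}
The first is the computation of approximant bases.

\begin{lemma}[Giorgi--Jeannerod--Villard~\cite{GJV03}]\label{lem:approx}
Given $G\in\F[s]^{k\times k}$ modulo $s^d$, one can compute in $\tO(dk^\omega)$ time a basis, of degree at most $d$, of the module $\{z\in\F[s]^k: Gz\equiv0\pmod{s^d}\}$.
\end{lemma}

Padding with zeros gives a generating set for a rectangular system. The module contains $s^d\F[s]^k$, so its generators also generate all power series solutions over $\F[[s]]$.

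The second is a simple form of the sparse compression of~\cite{CKL13}.

\begin{lemma}\label{lem:embed}
One can sample $R\in\F^{2k\times d}$, with $O(\log(k/\eta))$ nonzero entries per column, so that $R$ is injective on any fixed subspace of dimension at most $k$ with probability at least $1-\eta$.
\end{lemma}

Lemmas~\ref{lem:pf} and~\ref{lem:embed} are standard. Appendix~\ref{app} contains proofs.

\section{Technical overview}

\subparagraph*{Sampling.}
We repeatedly sample a set $S$ of $\tO(n/\eps)$ lines and double the importance of every line outside $\cov(S)$. Since there are few covers, the uncovered lines have small total importance. After $\tO(1/\eps)$ rounds, every line has been covered in a $1-\eps$ fraction of them. Some cover therefore contains most of the weight of an optimal matching, and the corresponding sample has the same optimum as that cover.

\subparagraph*{Covers from one linear system.}
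Solve $Y_Sp=a$ for a generic vector $a$. A line $e$ is covered if $s^{-w_e}A_ep$ is a combination, with power series coefficients, of unit vectors and the vectors $s^{-w_f}A_fp$ for $f\in S$. The effect of adding a covered line can then be cancelled by adjusting $a$ and the old variables. This works for any number of covered lines at once and leaves $p$ unchanged. Because each $A_e$ has rank two, we can deduce that the optimum is unchanged as well. Running the same adjustment backwards removes all but $3n/2$ lines.

Unweighted graph matching gives a useful example. Modulo $s$, the vector $p$ is a generic kernel vector of the Tutte matrix. Its support is the set of vertices missed by some maximum matching. The uncovered edges are those joining two components of this set, or joining the set to a vertex with no neighbor in it and outside it. Thus the definition recovers the Gallai--Edmonds certificate without constructing blossoms.

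\subparagraph*{Testing all lines.}
Membership in the module can be tested with one random vector $q$ from its dual module. The test becomes
\[
(q^\top b_e)(p^\top c_e)-(q^\top c_e)(p^\top b_e)\equiv0\pmod{s^{w_e}},
\]
which costs $\tO(W)$ per nonzero coordinate of $e$. Dense linear algebra is needed only on the sample.

\subparagraph*{Finding the matching.}
On the sampled lines, we add a small random bit to each weight. On average, at least half of the lines are then in all optimal matchings or in none. A truncated matrix inverse identifies them, and logarithmically many repetitions decide every line.

\subparagraph*{Arbitrary weights.}
We process dyadic weight classes from heavy to light, looking ahead by a factor of $\tO(1/\eps)$. An exchange lemma shows that lines beyond this window barely affect the value of a choice in the current class. After rounding, each window has $W=\tO(1/\eps^2)$.

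\section{Fast approximation for arbitrary weights (Proof of Theorem~\ref{thm:main})}

This section assumes Theorem~\ref{thm:int}, which is proved in Section~\ref{sec:int}. We start with the exchange lemma.

\begin{lemma}\label{lem:exchange}
Let $L\subseteq L^+$ be sets of lines with positive integer weights, and let every line of $L^+\setminus L$ have weight at most $\lambda\ge0$. For an independent list $V$, put $\gain(V)=\opt(L^+;V)-\opt(L;V)$. If $(V,v)$ is independent, then
\[
|\gain(V,v)-\gain(V)|\le\lambda .
\]
\end{lemma}

\begin{proof}
Pass to the quotient by the span of $V$ and restore even dimension. We may thus assume $V=\emptyset$. Write $\phi(X)=\opt(L;X)$, so that
\[
\opt(L^+;X)=\max_{\Lambda\subseteq L^+\setminus L}\bigl(w(\Lambda)+\phi(\Lambda,X)\bigr).
\]
Let $g$ be a vector of new indeterminates. If $X$ is an odd list of vectors over $\F$, then $\phi(X,g)=\phi(X)$, because an independent list of odd length spans a proper subspace.

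For an even list $X$, put $[X]=\Pf(X^\top Y_L^{-1}X)$. Lemma~\ref{lem:pf} gives $\ord[X]=\phi(\emptyset)-\phi(X)$. Fix $\Lambda\subseteq L^+\setminus L$. Expanding a Pfaffian along the row of $v$, and along the row of $g$, gives
\begin{align}
[\Lambda,v,g]&=\pm[v,g][\Lambda]+\sum_u\pm[v,u][\Lambda-u,g],\label{eq:rowv}\\
[\Lambda,v,g]&=\pm[v,g][\Lambda]+\sum_u\pm[u,g][\Lambda-u,v],\label{eq:rowg}
\end{align}
where $u$ ranges over the vectors of $\Lambda$.

Some term on the right of~\eqref{eq:rowv} has order at most that of the left side. Hence $\phi(\Lambda,v)+\phi(\emptyset)$ is at most $\phi(v)+\phi(\Lambda)$, or at most $\phi(v,u)+\phi(\Lambda-u)$ for some $u$. In either case,
\[
\phi(\Lambda,v)+\phi(\emptyset)\le\phi(v)+\phi(\Lambda')
\]
for a set $\Lambda'$ obtained from $\Lambda$ by deleting at most one line. Choosing $\Lambda$ optimal for $\opt(L^+;v)$ yields $\gain(v)\le\gain(\emptyset)+\lambda$.

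Next solve~\eqref{eq:rowg} for $[v,g][\Lambda]$. It follows that $\phi(v)+\phi(\Lambda)$ is at most $\phi(\emptyset)+\phi(\Lambda,v)$, or at most $\phi(u)+\phi(\Lambda-u,v)$ for some $u$. Hence
\[
\phi(v)+\phi(\Lambda)\le\phi(\emptyset)+\phi(\Lambda',v),
\]
again with at most one line deleted. Choosing $\Lambda$ optimal for $\opt(L^+)$ yields $\gain(\emptyset)\le\gain(v)+\lambda$.
\end{proof}

\begin{lemma}\label{lem:windows}
For arbitrary nonnegative weights, a $(1-8\eps)$-approximate matching can be found with high probability in $\tO((N+n^\omega)/\eps^3)$ time.
\end{lemma}

\begin{proof}
\emph{Rounding.} Let $w_{\max}$ be the largest weight. Discard lines lighter than $\eps w_{\max}/n$, which loses at most an $\eps$ fraction of the optimum. Scale this threshold to $K=\lceil1/\eps\rceil$. For $0\le j\le J=\lfloor\log_2(n/\eps)\rfloor$, let $E_j$ consist of the lines with weight in $[K2^j,K2^{j+1})$. Round their weights down to multiples of $2^j$, losing at most another $\eps$ fraction.

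Let $w^*$ be the optimum for the rounded weights. Put $\delta=\eps/(J+1)$ and $h=\lceil\log_2(1/\delta)\rceil$. Classes with negative index are empty.

\emph{Algorithm.} Start with $C=\emptyset$. For $j=J,J-1,\dots,0$, put $L=E_{j-h}\cup\dots\cup E_{j-1}$ and $\theta=K2^{j+1}$, and do the following.
\begin{enumerate}
\item Let $w'$ give weight $2\theta$ to the lines of $C$ and agree with $w$ on $E_j\cup L$. By Theorem~\ref{thm:int}, find a $(1-\delta)$-approximate matching $M'$ in $C\cup E_j\cup L$ for $w'$.
\item Extend the vectors of $C$ to a basis of the span of $C\cup M'$, using vectors of $M'\setminus C$. Let $M$ consist of the lines of $M'\setminus C$ with both vectors chosen.
\item Add $T=M\cap E_j$ to $C$.
\end{enumerate}
The set $C$ is always a matching. After division by $2^{\max(j-h,0)}$, the weights in step~1 are integers at most $4K2^h=\tO(1/\eps^2)$. Step~2 takes $\tO(n^\omega)$ time. This proves the time bound.

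\emph{Approximation.} Fix an iteration and let $C$ denote the set at its start. The span in step~2 has dimension at least $2|M'|$, so at most $2|C\setminus M'|$ vectors are omitted. Each line lost has weight below $\theta$. Therefore
\begin{align*}
w(M)&\ge w'(M')-2\theta|C|\\
&\ge\opt(E_j\cup L;C)-\delta\bigl(2\theta|C|+\opt(E_j\cup L;C)\bigr)\\
&\ge\opt(E_j\cup L;C)-2\delta w^*.
\end{align*}
The last inequality holds because every line of $C$ has $w$-weight at least $\theta$.

Let $L^+=E_0\cup\dots\cup E_{j-1}$, and let $T^*$ be the part in $E_j$ of a matching attaining $\opt(E_j\cup L^+;C)$. The preceding bound gives
\[
w(T)+\opt(L;C,T)\ge w(T^*)+\opt(L;C,T^*)-2\delta w^*.
\]
Apply Lemma~\ref{lem:exchange} with $\lambda=K2^{j-h}$, once for each vector of $T$ and of $T^*$. Since $|T|,|T^*|\le w^*/(K2^j)$,
\[
\gain(C,T)\ge\gain(C,T^*)-2(|T|+|T^*|)\lambda\ge\gain(C,T^*)-4\delta w^*.
\]
Adding the last two inequalities shows that
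\[
w(C\cup T)+\opt(L^+;C,T)\ge w(C)+\opt(E_j\cup L^+;C)-6\delta w^*.
\]
So the best attainable weight falls by at most $6\delta w^*$ per iteration. It starts at $w^*$ and ends at the weight of the output, which is therefore at least $(1-6\eps)w^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to reduce the dimension to $O(r)$. For a parameter $k$, Lemma~\ref{lem:embed} maps the instance into $\F^{4k}$ with $\tO(N)$ nonzero entries. Any fixed matching with at most $k$ lines survives with high probability, and every matching of the image is a matching of the original instance.

For $k=1,2,4,\dots$, apply such a map and run Theorem~\ref{thm:int} with unit weights and accuracy $1/2$. Stop when the output has fewer than $k/2$ lines. With high probability this does not happen for $k\le r$, so the final $k$ exceeds $r$. The previous iteration found at least $k/4$ lines, so $k\le4r$.

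Now apply a fresh map with this $k$. It preserves a fixed maximum-weight matching with high probability. Lemma~\ref{lem:windows}, with $\eps/8$ in place of $\eps$, completes the proof.
\end{proof}

\section{Covers: Definition and structural properties (Proof of Theorem~\ref{thm:cover})}

Let $a$ be a vector of $n$ new indeterminates. The \emph{variables of $S$} are the entries of $a$ and the $x_f$ with $f\in S^\circ$. Let $\K_S$ be the field that they generate over $\F$. For a set $S'$ of lines and a vector $z$, define the matrix
\[
G_{S'}(z)=\bigl[\,I_n\bigm|(s^{-w_f}A_fz)_{f\in S'}\bigr].
\]

\begin{definition}
Let $p_S=Y_S^{-1}a$, and let $\Gamma_S$ be the $\K_S[[s]]$-module generated by the columns of $G_S(p_S)$. The \emph{cover} of $S$ is
\[
\cov(S)=\{e\in E: s^{-w_e}A_ep_S\in\Gamma_S\}.
\]
\end{definition}

Clearly $S\subseteq\cov(S)$. By~\eqref{eq:member},
\begin{equation}\label{eq:cov}
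e\in\cov(S)\iff\mu(G_{S+e}(p_S))=\mu(G_S(p_S)).
\end{equation}

\subsection{Substituting for the variables}

An \emph{assignment} for $S$ gives each variable a value in $\K[[s]]$, for some field $\K\supseteq\F$. It is \emph{tight} if the resulting value of $D_S$ has order $-\opt(S)$. We write $Y$ for the value of $Y_S$. The \emph{solution} of a tight assignment is the vector $p$ for which $Yp$ equals the value of $a$.

\begin{lemma}\label{lem:sub}
Let $P$ be a polynomial in $n$ variables, of degree at most $d$, with coefficients in $\F[s^{-1}]$.
\begin{enumerate}[(i)]
\item For a tight assignment, $Y^{-1}$ has entries in $\K[[s]]$, and $\ord P(p)\ge\ord P(p_S)$.
\item If the constant terms of the assigned values are algebraically independent over $\F$, the assignment is tight and $\ord P(p)=\ord P(p_S)$.
\item If the values are independent and uniform in $\Omega$, the conclusion of (ii) holds with probability at least $1-(d+1)n/(2|\Omega|)$.
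\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a polynomial in $s^{-1}$ and the variables. Substituting power series cannot lower its order. The order stays the same if the lowest coefficient of $H$, as a series in $s$, does not vanish at the constant terms of the values.

By Lemma~\ref{lem:pf}, each off-diagonal entry of $D_SY_S^{-1}$ is $\pm D_S(V)$ for a pair $V$ of unit vectors, and the diagonal is zero. The entries are thus polynomials of order at least $-\opt(S)$. This proves the claim about $Y^{-1}$.

Both $D_S$ and the entries of $D_Sp_S$ have degree at most $n/2$ in the variables. Hence $H=D_S^dP(p_S)$ is a polynomial of degree at most $dn/2$. Applying the first paragraph to $D_S$ and $H$ proves (i) and (ii). The Schwartz--Zippel lemma, applied to their lowest coefficients, proves (iii).
\end{proof}

Both parts of Theorem~\ref{thm:cover} use the following operation. Write $g_e=s^{-w_e}A_ep_S$, and suppose that
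\begin{equation}\label{eq:rel}
g_e=u_e+\sum_{f\in B}\alpha_{ef}g_f,
\qquad u_e\in\K_S[[s]]^n,\quad\alpha_{ef}\in\K_S[[s]],
\end{equation}
for some $B\subseteq S$ not containing $e$. A \emph{shift by $\tau$ along $e$} adds $\tau$ to the value of $x_e$, subtracts $\tau\alpha_{ef}$ from the value of each $x_f$ with $f\in B$, and adds $\tau u_e$ to the value of $a$. It changes both sides of the equation $Yp_S=a$ by $\tau u_e$, so it preserves this equation.

\subsection{Covered lines do not increase the optimum}

\begin{lemma}\label{lem:add}
If $S\subseteq S'\subseteq\cov(S)$, then $\ord(b^\top p_{S'})=\ord(b^\top p_S)$ for every $b\in\F^n$.
\end{lemma}

\begin{proof}
Each $e\in T=S'\setminus S$ has a relation~\eqref{eq:rel} with $B=S$. Begin with the assignment for $S'$ that sends each variable of $S$ to itself and each $x_e$, $e\in T$, to zero. Shift by the indeterminate $x_e$ along every $e\in T$. The equation $Yp_S=a$ continues to hold for the assigned values.

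We claim that their constant terms are algebraically independent over $\F$. The value of $x_e$, for $e\in T$, is $x_e$. The constant term assigned to a variable of $S$ is that variable plus a linear form in $(x_e)_{e\in T}$ over $\K_S$. Take a nonzero polynomial over $\F$, and consider its homogeneous part of least degree in $(x_e)_{e\in T}$. Substituting the constant terms leaves this part unchanged and creates only terms of higher degree. The result is nonzero, which proves the claim.

By Lemma~\ref{lem:sub}(ii), the assignment is tight for $S'$. Its solution is $p_S$, and the same lemma with $P(z)=b^\top z$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(i)]
Let $S\subsetneq S'\subseteq\cov(S)$ and $e\in S'\setminus S$. We show that $\opt(S')=\opt(S'-e)$. The theorem then follows by deleting lines one at a time.

We have $\det[b_e,a,M]=0$ whenever $e\in M$, so $D_{S'}(b_e,a)=D_{S'-e}(b_e,a)$. Lemma~\ref{lem:pf}(ii) turns this into
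\[
D_{S'}\cdot b_e^\top p_{S'}=\pm D_{S'-e}\cdot b_e^\top p_{S'-e}.
\]
The two inner products are nonzero, since $b_e\ne0$ and $a$ is generic. By Lemma~\ref{lem:add} they have the same order. Hence $\ord D_{S'}=\ord D_{S'-e}$, and Lemma~\ref{lem:pf}(i) applies.
\end{proof}

\subsection{Few lines determine a cover}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(ii)]
Let $B\subseteq S$ consist of the lines used by a minor of least order in $G_S(p_S)$. Then $|B|\le n$, and every $e\in S\setminus B$ has a relation~\eqref{eq:rel}.

Start with the assignment that sends every variable to itself. For each $e\in S\setminus B$, take a new indeterminate $\xi_e$ and shift by $\xi_e-x_e$ along $e$. Now $x_e$ has value $\xi_e$, and all values are affine in $\xi$. Let $H(\xi)\in\K_S[\xi]$ be the coefficient of $s^{-\opt(S)}$ in the value of $D_S$. It has degree at most $n/2$. It is nonzero, because setting $\xi_e=x_e$ undoes the shifts.

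Choose a monomial of $H$, and let $J$ be the set of at most $n/2$ lines that index its variables. Set $\xi_e=0$ for $e\notin J$. The polynomial $H$ remains nonzero. With $S_0=B\cup J$, we have obtained an assignment for $S_0$ whose Pfaffian has order $-\opt(S)$. Substitution cannot lower the order, so $\opt(S_0)\ge\opt(S)$, and equality follows. Thus the assignment is tight for $S_0$, with solution $p_S$.

Conversely, setting $x_e=0$ for $e\in S\setminus S_0$ and leaving the other variables alone is a tight assignment for $S$, with solution $p_{S_0}$. Applying Lemma~\ref{lem:sub}(i) in both directions gives
\begin{equation}\label{eq:same}
\ord P(p_S)=\ord P(p_{S_0})\qquad\text{for every polynomial $P$ over $\F[s^{-1}]$}.
\end{equation}

Since $B\subseteq S_0\subseteq S$, the columns of $G_{S_0}(p_S)$ generate $\Gamma_S$. So $e\in\cov(S)$ if and only if $\mu(G_{S_0+e}(p_S))=\mu(G_{S_0}(p_S))$. The minors of these matrices are polynomials in $p_S$ over $\F[s^{-1}]$. By~\eqref{eq:same} we may replace $p_S$ with $p_{S_0}$, and~\eqref{eq:cov} gives $\cov(S)=\cov(S_0)$.
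\end{proof}

Note that the choice of $S_0$ depends only on the weighted lines of $S$.

\section{Adapting the sampling framework to weighted matroid parity}\label{sec:sample}

The following procedure and its analysis are those of Assadi~\cite{Ass25}, with our covers in place of his dual solutions. Put
\[
T=\left\lceil\frac{4\log_2(2m)}{\eps}\right\rceil,
\qquad
k=\left\lceil\frac2\eps\left(\frac{3n}2\ln(m+1)+\ln\frac T\eta\right)\right\rceil=\tO(n/\eps).
\]

\subparagraph*{Algorithm 1.}
Give every line importance $1$. For $t=1,\dots,T$:
\begin{enumerate}
\item Draw $k$ lines independently, with probabilities proportional to their importances. Let $S_t$ be the set of lines drawn.
\item Double the importance of every line outside $\cov(S_t)$.
\end{enumerate}

\begin{lemma}\label{lem:sample}
With probability at least $1-\eta$, all importances remain polynomial in $2m$, and some round has $\opt(S_t)\ge(1-\eps)\opt(E)$.
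\end{lemma}

\begin{proof}
Fix a round and condition on the past. Call a cover \emph{bad} if the lines outside it carry more than an $\eps/2$ fraction of the importance. A given bad cover contains $S_t$ with probability at most $e^{-\eps k/2}$. Since $S_t\subseteq\cov(S_t)$, Theorem~\ref{thm:cover} shows that $\cov(S_t)$ is bad with probability at most $(m+1)^{3n/2}e^{-\eps k/2}\le\eta/T$.

Suppose no round has a bad cover. The total importance is then at most $m(1+\eps/2)^T$, which is polynomial in $2m$. If a line is uncovered in $u$ rounds, then
\[
u\le\log_2m+T\log_2(1+\eps/2)\le\frac{\eps T}4+\frac{3\eps T}4=\eps T .
\]
Let $M^*$ be an optimal matching. By Theorem~\ref{thm:cover}(i),
\[
\frac1T\sum_t\opt(S_t)\ge\frac1T\sum_tw(M^*\cap\cov(S_t))\ge(1-\eps)w(M^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
One pass finds $m$ and $w_{\max}$. Round the weights down to multiples of $\eps w_{\max}/n$ and ignore those that become zero. This loses at most an $\eps$ fraction of the optimum, and the weights become integers after scaling.

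Each round of Algorithm~1 takes one pass, using $k$ weighted reservoir samplers. After the pass, replace $S_t$ by the subset from Theorem~\ref{thm:cover}(ii). The stored subsets determine the importance of any arriving line. We retain at most $k+3nT/2=\tO(n/\eps)$ lines. By Lemma~\ref{lem:sample}, the best matching within a stored subset is $(1-2\eps)$-approximate. Finally, halve $\eps$.
\end{proof}

\section{Fast approximation for small weights (Proof of Theorem~\ref{thm:int})}\label{sec:int}

From now on the weights lie in $\{1,\dots,W\}$. The next two sections prove the following lemmas.

\begin{lemma}\label{lem:test}
Given $S\subseteq E$, the set $\cov(S)$ can be computed with high probability in time $\tO(WN+(W+|S|/n)n^\omega)$.
\end{lemma}

\begin{lemma}\label{lem:extract}
Given $U\subseteq E$, a matching of weight at least $(1-\eps)\opt(U)$ can be found with high probability in time $\tO((W/\eps+|U|/n)n^\omega)$.
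\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Run Algorithm~1, computing the covers by Lemma~\ref{lem:test}. With high probability all of them are correct. There are $\tO(1/\eps)$ rounds, each taking $\tO(WN+(W+1/\eps)n^\omega)$ time.

The union $U$ of the samples has $\tO(n/\eps^2)$ lines, and $\opt(U)\ge(1-\eps)\opt(E)$ by Lemma~\ref{lem:sample}. Lemma~\ref{lem:extract} finds a $(1-2\eps)$-approximate matching in $\tO((W/\eps+1/\eps^2)n^\omega)$ further time. Halving $\eps$ completes the proof.
\end{proof}

\section{Fast cover tests via two vectors (Proof of Lemma~\ref{lem:test})}

We first compute a truncated inverse. The constant term of $s^WY$ may be singular, so Newton iteration does not apply directly.

\begin{lemma}\label{lem:inverse}
Given a tight assignment for $S$ with values in $\F$, the matrix $Z=Y^{-1}$ can be computed modulo $s^{W+1}$ in $\tO((W+|S|/n)n^\omega)$ time.
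\end{lemma}

\begin{proof}
To form $Y$, group the lines of $S$ by weight and split each group into blocks of at most $n$ lines. There are $O(W+|S|/n)$ blocks, and the contribution of each is computed by matrix multiplication. The free lines take $O(n^2)$ time.

By Lemma~\ref{lem:approx}, compute $O(n)$ generators of the solutions $(z,u)$ of
\[
(s^WY)z-s^Wu\equiv0\pmod{s^{2W+1}}.
\]
By Lemma~\ref{lem:sub}(i), $Z$ has power series entries. Multiplying the congruence by $s^{-W}Z$ shows that every solution satisfies $z\equiv Zu\pmod{s^{W+1}}$.

Also, $(Zu,u)$ is a solution for every $u\in\F[[s]]^n$. Hence the $u$-parts of the generators span $\F^n$ modulo $s$. Gaussian elimination selects $n$ generators whose $u$-parts form a matrix $P_u$ invertible modulo $s$. Let $P_z$ consist of their $z$-parts. Then $Z\equiv P_zP_u^{-1}\pmod{s^{W+1}}$, and Newton iteration computes this product in $\tO(Wn^\omega)$ time.
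\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\cO=\F[[s]]$.

\emph{Step 1: the vector $p$.}
Assign random values from $\Omega$ to the variables of $S$. Fix one minor of least order in $G_S(p_S)$ and in each $G_{S+e}(p_S)$. These minors have degree at most $n$ in $p_S$. By Lemma~\ref{lem:sub}(iii), with high probability the assignment is tight and preserves all their orders. By part~(i) of that lemma, no other minor decreases in order.

Let $p\in\cO^n$ be the solution, and let $\Gamma$ be the $\cO$-module generated by the columns of $G_S(p)$. By~\eqref{eq:member} and~\eqref{eq:cov}, for all $e\in E$,
\[
e\in\cov(S)\iff s^{-w_e}A_ep\in\Gamma .
\]
Compute $p$ modulo $s^W$ by Lemma~\ref{lem:inverse}.

\emph{Step 2: fewer generators.}
Let $V$ have the columns $s^{-w_f}A_fp$, $f\in S$. They span the $\F$-vector space $\Gamma/(s\Gamma+\cO^n)$, which has dimension at most $n$. Take $R\in\F^{2n\times|S|}$ from Lemma~\ref{lem:embed}, applied to the row space of a matrix representing these columns in the quotient. With high probability the columns of $V'=VR^\top$ also span the quotient.

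Let $\Gamma'$ be generated by $\cO^n$ and the columns of $V'$. Then $\Gamma=\Gamma'+s\Gamma$. Iterating and using $s^W\Gamma\subseteq\cO^n$ gives $\Gamma=\Gamma'$.

Since $A_fp=(c_f^\top p)b_f-(b_f^\top p)c_f$, the matrix $V$ has at most $N$ nonzero entries. As $R$ is sparse, we can compute $s^WV'$ modulo $s^W$ in $\tO(W(N+n^2))$ time.

\emph{Step 3: the vector $q$.}
Let $\Gamma^*$ be the set of vectors $q$ with $q^\top g\in\cO$ for all $g\in\Gamma$. Because $\Gamma$ has a basis of $n$ vectors, a vector $g$ lies in $\Gamma$ exactly when $q^\top g\in\cO$ for all $q\in\Gamma^*$. By step~2,
\[
\Gamma^*=\{q\in\cO^n:(s^WV')^\top q\equiv0\pmod{s^W}\}.
\]
Lemma~\ref{lem:approx} gives $O(n)$ generators of $\Gamma^*$ in $\tO(Wn^\omega)$ time. Let $q$ be a combination of them with random coefficients from $\Omega$.

If $g\in\Gamma$, then $q^\top g\in\cO$. If a fixed $g$ is not in $\Gamma$, the coefficient of some negative power of $s$ in $q^\top g$ is a nonzero linear form in the random coefficients. It vanishes with probability at most $1/|\Omega|$.

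\emph{Step 4: the tests.}
With high probability, then, every $e\in E$ satisfies
\[
e\in\cov(S)\iff(q^\top b_e)(p^\top c_e)-(q^\top c_e)(p^\top b_e)\equiv0\pmod{s^{w_e}}.
\]
The inner products for all lines, taken modulo $s^W$, cost $O(WN)$ time. The two series multiplications cost $\tO(W)$ per line. Since $m\le N$, the lemma follows.
\end{proof}

\section{Extracting a matching (Proof of Lemma~\ref{lem:extract})}

Call a line \emph{forced} if it lies in every maximum-weight matching, \emph{excluded} if it lies in none, and \emph{ambiguous} otherwise.

\begin{lemma}\label{lem:classify}
The lines of $S$ can be classified as forced, excluded, or ambiguous with high probability in $\tO((W+|S|/n)n^\omega)$ time.
\end{lemma}

\begin{proof}
Let $H$ be the coefficient of $s^{-\opt(S)}$ in $D_S$. Its monomials correspond to the maximum-weight matchings together with their completions to a basis by free lines, and every matching has such a completion. Let $H_e$ be the sum of the terms of $H$ that contain $x_e$. Then $e$ is excluded exactly when $H_e=0$, and forced exactly when $H_e=H$.

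Assign random values from $\Omega$. With high probability, all nonzero polynomials among $H$, $H_e$, and $H-H_e$ remain nonzero. In particular the assignment is tight, and the values $H_e/H$ give the classification.

Write $Y^{-1}=\sum_{j\ge0}Z_js^j$. The constant term of $x_e(\partial D_S/\partial x_e)/D_S$ is $H_e/H$, so Lemma~\ref{lem:pf}(iii) gives
\[
H_e/H=x_e\,c_e^\top Z_{w_e}b_e .
\]
Lemma~\ref{lem:inverse} supplies $Z_1,\dots,Z_W$. We evaluate the right sides by matrix multiplication, in blocks of at most $n$ lines of equal weight.
\end{proof}

The next proof uses the threshold argument of Mulmuley--Vazirani--Vazirani~\cite{MVV87}, with just one random bit per line in each round.

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Put $h=\lceil\log_2(|U|/\eta)\rceil$ and $K=\lceil h/\eps\rceil$. We maintain a matching $C$, initially empty, and a set $L$ of undecided lines, initially $U$. Repeat the following $h$ times, stopping early if $L$ is empty.
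\begin{enumerate}
\item Map the lines of $L$ to the quotient of $\F^n$ by the span of $C$.
\item Give each $e\in L$ the weight $w'_e=Kw_e+\beta_e$, with fresh uniform bits $\beta_e\in\{0,1\}$.
\item Classify the lines for $w'$. Add the forced lines to $C$, and keep only the ambiguous lines in $L$.
\end{enumerate}
The quotient has even dimension, and $w'_e\le KW+1$. By Lemma~\ref{lem:classify}, each round takes $\tO((W/\eps+|U|/n)n^\omega)$ time.

Fix the bits of all lines other than $e$. The line $e$ is ambiguous only if the best matching containing $e$ ties with the best matching avoiding it. This happens for at most one value of $\beta_e$. So the expected size of $L$ at least halves in each round, and $L$ is finally empty with probability at least $1-\eta$.

In one round, let $M'$ be a $w'$-optimal matching in the quotient. Since $w_e\ge1$,
\[
(K+1)w(M')\ge w'(M')\ge K\opt(L;C).
\]
The matching $M'$ contains every forced line and no excluded line. Therefore $w(C)+\opt(L;C)$ retains at least a $K/(K+1)$ fraction of its value in that round. At the end, $w(C)\ge(1-h/K)\opt(U)\ge(1-\eps)\opt(U)$.
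\end{proof}

\appendix
\section{Proofs of the standard lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:pf}]
We use Lov\'asz's expansion~\cite{Lov79}: for any lines in even dimension $n$ and any scalars $z_f$,
\[
\Pf\Bigl(\sum_fz_fA_f\Bigr)=\sum_{|M|=n/2}\det[M]\prod_{f\in M}z_f .
\]
It gives $D_S=\Pf Y_S$. Different sets $M$ contribute different monomials to $D_S(V)$, so there is no cancellation. Every independent list of even length extends to a basis by an even number of unit vectors, which can be paired into free lines. This proves (i).

Pair up the $2k$ vectors of $V$, and let $J(z)$ be block diagonal with blocks $\left(\begin{smallmatrix}0&z_i\\-z_i&0\end{smallmatrix}\right)$. By the expansion, $\Pf(Y_S+VJ(z)V^\top)$ is multilinear in $z$, and its coefficient of $z_1\cdots z_k$ is $D_S(V)$. The matrix determinant lemma gives
\[
\Pf(Y_S+VJ(z)V^\top)^2=D_S^2\det(I+J(z)V^\top Y_S^{-1}V).
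\]
Comparing the parts of degree $2k$ yields $D_S(V)^2=D_S^2\det(V^\top Y_S^{-1}V)$. Since $Y_S^{-1}$ is alternating, (ii) follows.

For $V=(b_e,c_e)$, the right side of the display equals $D_S^2(1+z_1c_e^\top Y_S^{-1}b_e)^2$. Taking square roots and fixing the sign at $z_1=0$, we get $\Pf(Y_S+z_1A_e)=D_S(1+z_1c_e^\top Y_S^{-1}b_e)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
In each column, choose $\ell=\lceil\log_2(2k/\eta)\rceil$ rows independently and uniformly. Fill the chosen positions with independent values from $\Omega$.

Let the columns of $B$ be a basis of the subspace, and let $I$ index rows of $B$ that form an invertible submatrix $B_I$. Go through $i\in I$ and assign to each an unused row $\sigma(i)$ among those chosen in column $i$ of $R$. Fewer than half of the rows are used at any step, so this fails with probability at most $k2^{-\ell}\le\eta/2$.

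If it succeeds, the minor of $RB$ on the rows $\sigma(I)$ is a polynomial of degree at most $k$ in the chosen entries. It is nonzero: setting $R_{\sigma(i),i}=1$ for $i\in I$ and all other entries to zero gives $\pm\det B_I$. For $|\Omega|\ge2k/\eta$, it vanishes with probability at most $\eta/2$.
\end{proof}

\end{document}
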